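# Counting idle time: a short proof of the interchange of limits for generalized Jackson networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Zeevi proved that, in heavy traffic, the scaled stationary queue lengths of a generalized Jackson network converge to the stationary distribution of reflected Brownian motion. We give a short, elementary proof that needs only second moments. The mean idle time of a stationary server is known exactly, while a long initial queue forces the server to idle less. Comparing these two facts on one finite time interval gives tightness.

## 1. Introduction

### Previous results

Reiman [12] proved that the diffusion-scaled queue length process of a generalized Jackson network converges, on finite time intervals, to the reflected Brownian motion (RBM) of Harrison and Reiman [7]. The main theorem of Gamarnik and Zeevi [5, Theorem 8] says that the stationary distributions converge too. The difficulty is to show that they are tight. I know of four earlier treatments.

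- **Gamarnik and Zeevi [5]** assume uniformly bounded conditional exponential moments. They combine the fluid model, strong approximations and a geometric Lyapunov function.
- **Budhiraja and Lee [3]** assume only that the squared interarrival and service times are uniformly integrable. They use uniform moment stability estimates and Lyapunov functions.
- **Braverman, Dai and Miyazawa [2]** use the same hypotheses as [3]. They derive an asymptotic basic adjoint relationship from truncated exponential test functions and extract tightness from it algebraically. They then apply the Dai–Kurtz characterization of the stationary law of RBM.
- **Puhalskii [11]** gives the most direct tightness proof I know, under bounded second moments. He extends the network to negative times and bounds the queue by a supremum over the infinite past. He reduces this supremum to random walks by time reversal and a Perron–Frobenius argument, and estimates the walks by a dyadic decomposition. His method also covers large and moderate deviations. As stated, his tightness theorem requires every coordinate of the limiting drift to be negative, which is more than [5] assumes.

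### What is new

The contribution is a new proof of tightness. Let $b_j$ be the spare capacity of station $j$, and let $Y_j(t)$ be the capacity it loses to idleness during $[0,t]$. On every sample path,

$$Y_j(t)\le \bigl(b_jt-Q_j(0)\bigr)^++h_j(t),$$

where the noise term $h_j(t)$ has mean at most $C(1+\sqrt t)$. In steady state, $\mathbb E Y_j(t)=b_jt$. Taking expectations gives

$$\mathbb E\min\{Q_j(0),\,b_jt\}\le C(1+\sqrt t),\tag{1}$$

and tightness follows from Markov's inequality.

The argument uses no Lyapunov function, fluid model, strong approximation, adjoint relationship, time reversal or infinite-horizon supremum. It also bounds each queue on its own scale, whatever the loads at the other stations (Theorem 2).

Two ingredients are classical. The identity $\mathbb EY_j(t)=b_jt$ says that the idle probability is one minus the load, and it is also used in [2]. Bounding idleness by inverting the reflection matrix goes back to [7], and it is also the starting point of [11]. The new step is to keep $Q_j(0)$ in that bound and compare the bound with the exact mean.

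Sections 3 and 4 contain the whole proof of the main theorem. Section 5 is a supplement that recovers the exponential tail bounds and moment convergence of [5].

## 2. Model and results

Vector inequalities, suprema and positive parts are taken coordinatewise. A prime denotes transposition, and $e_j$ is the $j$th unit vector.

### The network

There are $J$ single-server FIFO stations. Station $j$ has renewal external arrivals at rate $\alpha_j\ge0$ and positive i.i.d. service times with mean $1/\mu_j$. After service at $j$, a job moves to $k$ with probability $p_{jk}$ and leaves with the remaining probability. All these sequences are independent. The matrix $P=(p_{jk})$ has spectral radius less than one, so

$$R=I-P'\qquad\text{satisfies}\qquad R^{-1}=I+P'+(P')^2+\cdots\ge0 .$$

Put $\lambda=R^{-1}\alpha$, $\rho_j=\lambda_j/\mu_j$ and $b=\mu-\lambda$. We assume $b>0$.

The queue length vector $Q(t)$, together with the elapsed interarrival and service times, is a Markov process $X(t)$. We call the network *stationary* if $X(0)$ has an invariant law. As in [5], any invariant law is allowed.

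### Clocks

It is convenient to treat arrivals and services alike, as at most $2J$ clocks.

- The arrival clock of station $j$, present if $\alpha_j>0$, always runs. When it rings, $Q$ jumps by $e_j$.
- The service clock of station $j$ runs while $Q_j>0$. When it rings, $Q$ jumps by $e_k-e_j$ with probability $p_{jk}$, and by $-e_j$ with the remaining probability.

A clock has successive lifetimes $\tau_0,\tau_1,\dots$ and jumps $\zeta_0,\zeta_1,\dots$. Here $\tau_0$ is the residual lifetime at time $0$. For an idle server it is a fresh service time. The pairs $(\tau_i,\zeta_i)$, $i\ge1$, are i.i.d. copies of a pair $(\tau,\zeta)$ and are independent of $X(0)$.

The mean velocity $v=\mathbb E\zeta/\mathbb E\tau$ equals $\alpha_je_j$ for an arrival clock and $-\mu_jRe_j$ for a service clock. Let $\xi^c(s)$ be the sum of the jumps of clock $c$ during its first $s$ units of running time, minus $vs$. Let $B^c(t)\le t$ be its running time during $[0,t]$. Define

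$$\xi(t)=\sum_c\xi^c(B^c(t)),\qquad Y_j(t)=\mu_j\int_0^t\mathbf 1\{Q_j(s)=0\}\,ds .$$

Adding up the jumps gives $Q(t)=Q(0)+\xi(t)+\alpha t-R(\mu t-Y(t))$. Since $\alpha=R\lambda$, this is the usual network equation

$$Q(t)=Q(0)+\xi(t)+R\bigl(Y(t)-bt\bigr).\tag{2}$$

### Heavy traffic

Consider a sequence of networks indexed by $n$, with the same $P$ and the same set of clocks. Assume:

**(H1)** For each clock, $\mathbb E\tau^n$ has a positive limit, $\operatorname{Var}\tau^n$ converges, and the family $\{(\tau^n)^2\}$ is uniformly integrable.

**(H2)** $\sqrt n\,b^n\to\gamma$, where $\gamma_j>0$ for all $j$.

Let $\Gamma=\sum_c\lim_n\operatorname{Cov}(\zeta-v^n\tau^n)/\mathbb E\tau^n$. In terms of the limiting rates and squared coefficients of variation, this is the covariance matrix in [5]:

$$\Gamma_{kl}=\sum_j\mu_j\Bigl[p_{jk}(\delta_{kl}-p_{jl})+c_{s,j}^2(p_{jk}-\delta_{jk})(p_{jl}-\delta_{jl})\Bigr]+\alpha_kc_{a,k}^2\delta_{kl}.$$

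Let $W$ be a driftless Brownian motion with covariance $\Gamma$, started at $0$ and independent of $Z(0)$. The limiting RBM is

$$Z(t)=Z(0)+W(t)+R\bigl(L(t)-\gamma t\bigr)\ge0,\tag{3}$$

where $L_j$ is continuous and nondecreasing, starts at $0$, and increases only when $Z_j=0$.

**Theorem 1 (interchange of limits).** *Under (H1) and (H2), the RBM (3) has a unique stationary distribution $\pi_{\rm RBM}$. For any choice of stationary distributions of the networks,*
$$Q^n(0)/\sqrt n\Rightarrow\pi_{\rm RBM}.$$

In [5], a fixed network with exponential moments has its interarrival times rescaled so that $\rho_j^n=1-\kappa_j/\sqrt n$. Thus Theorem 8 of [5] is a special case, with $\gamma_j=\mu_j\kappa_j$. Our moment hypotheses are those of [2, 3], and $\Gamma$ may be singular.

**Theorem 2 (tightness).** *In any stationary network whose interarrival and service times have finite variance,*
$$\mathbb P\bigl(b_jQ_j(0)\ge x\bigr)\le C/\sqrt x\qquad\text{for all }j\text{ and }x>0.$$

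Here and in Section 3, $C$ denotes a constant that depends only on $P$ and on upper bounds for the rates and the coefficients of variation. In particular, it does not depend on $b$.

Theorem 2 therefore also gives tightness when different stations approach saturation at different speeds. For one such regime, Guang, Chen and Dai [6] prove stronger moment bounds under higher moment assumptions.

### Standard tools

The proofs of Theorems 1 and 2 use Doob's inequality, Wald's identities, Prokhorov's theorem, the continuous mapping and random time change theorems [1], and the following facts. None of them concerns the steady state of a network.

**(A) Lorden's bound [10].** Let $\tau_i\ge0$ be i.i.d. with positive mean, and let $\nu=\min\{i\ge1:\tau_1+\dots+\tau_i>t\}$. Then $\mathbb E\nu\le t/\mathbb E\tau+\mathbb E\tau^2/(\mathbb E\tau)^2$.

**(B) The reflection map** ([7]; [4, Theorem 7.2]). For each càdlàg $x$ with $x(0)\ge0$, there is a unique pair $(z,y)$ such that $z=x+Ry\ge0$, $y$ is nondecreasing, $y(0)=0$, and $\int z_j\,dy_j=0$ for all $j$. The map $x\mapsto z$ is continuous for uniform convergence on bounded intervals.

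**(C) The renewal–reward functional central limit theorem.** Let $\eta^n$ be the centered, undelayed renewal–reward process built from $(\tau^n_i,\zeta_i)_{i\ge1}$. Under (H1), $\eta^n(n\,\cdot)/\sqrt n$ converges weakly to a driftless Brownian motion with covariance $\lim_n\operatorname{Cov}(\zeta-v^n\tau^n)/\mathbb E\tau^n$. This is Donsker's theorem under Lindeberg's condition, followed by a random time change; see [1, 13].

## 3. Proof of tightness

Put
$$m(t)=\sup_{s\le t}|\xi(s)|\in\mathbb R_+^J,\qquad h(t)=R^{-1}m(t),$$
where the absolute value is also coordinatewise.

**Lemma 3 (a long queue reduces idleness).** *On every sample path, for all $j$ and $t$,*
$$Y_j(t)\le\bigl(b_jt-Q_j(0)\bigr)^++h_j(t).$$

*Proof.* Fix $t$ and write $m=m(t)$ and $h=h(t)$. Set
$$u=\sup_{s\le t}\bigl(Y(s)-bs\bigr)\ge0,\qquad g=m+P'u\ge0 .$$
If $s\le t$ and $Q_j(s)=0$, then coordinate $j$ of (2) gives
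$$Y_j(s)=b_js-Q_j(0)-\xi_j(s)+\bigl[P'(Y(s)-bs)\bigr]_j\le b_js-Q_j(0)+g_j .$$
It follows that
$$Y_j(s)\le\bigl(b_js-Q_j(0)\bigr)^++g_j\qquad\text{for all }s\le t.\tag{4}$$
Indeed, the right side is nonnegative and nondecreasing in $s$, while $Y_j$ is continuous, starts at $0$, and grows only when $Q_j=0$.

In particular, (4) gives $u\le g=m+P'u$, that is, $Ru\le m$. Since $R^{-1}\ge0$, we get $u\le h$. Hence $g\le m+P'h=h$. Now take $s=t$ in (4). ∎

The next lemma is a routine estimate, proved one clock at a time.

**Lemma 4 (size of the noise).** *In a stationary network, $\mathbb E m_j(t)\le\mathbb Eh_j(t)\le C(1+\sqrt t)$.*

*Proof.* The first inequality holds because $R^{-1}\ge I$. Since $B^c(s)\le s$, for the second it suffices to bound $\mathbb E\sup_{s\le t}|\xi^c_j(s)|$ for one clock $c$ and one coordinate $j$.

Write $a=1/\mathbb E\tau$ and $q=a^2\mathbb E\tau^2$, so that $|v_j|\le a$. Let $\nu$ be as in (A), so that $\mathbb E\nu\le at+q$. Let $S_i$ be coordinate $j$ of the centered random walk with steps $\zeta_i-v\tau_i$, $i\ge1$, started at $S_0=0$. Its steps have variance at most $q$.

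The path $\xi^c_j$ is linear between rings and changes by at most $1$ at each ring. Just after the ring that ends $\tau_i$, its value is $(\zeta_0-v\tau_0)_j+S_i$. Therefore
$$\sup_{s\le t}|\xi^c_j(s)|\le2+a\tau_0+\max_{i\le\nu}|S_i|.\tag{5}$$
By Doob's inequality and Wald's identity,
$$\mathbb E\max_{i\le\nu}S_i^2\le4q\,\mathbb E\nu\le4q(at+q).$$

It remains to bound $a\,\mathbb E\tau_0$. Under the hypotheses of [5] such a bound is assumed. In general it follows from stationarity, as follows.

Let $r(s)$ be the clock's residual lifetime at time $s$ if the clock is running, and $0$ otherwise. The law of $r(s)$ does not depend on $s$. Only $\tau_0,\dots,\tau_\nu$ can be used by time $t$, and $\tau_i$ contributes at most $\tau_i^2/2$ to $\int r(s)\,ds$. So for $K>0$, Wald's identity gives
$$t\,\mathbb E[r(0)\wedge K]=\mathbb E\int_0^t(r(s)\wedge K)\,ds\le K\,\mathbb E[\tau_0\wedge t]+\tfrac12\,\mathbb E\nu\,\mathbb E\tau^2 .$$
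Divide by $t$, let $t\to\infty$, and then let $K\to\infty$. This gives $a\,\mathbb Er(0)\le q/2$. If the clock is not running at time $0$, then $\tau_0$ is a fresh service time. Hence
$$a\,\mathbb E\tau_0\le1+q/2.\tag{6}$$
Taking expectations in (5) completes the proof. ∎

**Proof of Theorem 2.** By (2),
$$\frac{Y(t)}t-b=R^{-1}\,\frac{Q(t)-Q(0)-\xi(t)}t .$$
The right side tends to $0$ in probability as $t\to\infty$, by Lemma 4 and because $Q(t)$ has the law of $Q(0)$. Also $0\le Y_j(t)/t\le\mu_j$, and the mean of $Y_j(t)/t$ is $\mu_j\mathbb P(Q_j(0)=0)$ for every $t$. By bounded convergence this constant is $b_j$. Thus
$$\mathbb EY_j(t)=b_jt\qquad\text{for all }t.\tag{7}$$

Lemma 3 can be rewritten as
$$\min\{Q_j(0),b_jt\}\le b_jt-Y_j(t)+h_j(t).$$
Taking expectations and using (7) and Lemma 4 gives (1). Now choose $t=x/b_j^2$. By Markov's inequality,
$$\mathbb P\Bigl(Q_j(0)\ge\frac x{b_j}\Bigr)\le\frac{b_j}x\,C\Bigl(1+\frac{\sqrt x}{b_j}\Bigr)=C\Bigl(\frac{b_j}x+\frac1{\sqrt x}\Bigr).$$
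Since $b_j\le\mu_j$, this proves the theorem for $x\ge1$. For $x<1$ it is trivial once $C\ge1$. ∎

## 4. Proof of Theorem 1

What remains is standard. As in [5], one can finish by citing Reiman's process limit [12] and the uniqueness theorem of Harrison and Williams [8]. We prove both steps, so that stationary initial conditions and singular $\Gamma$ are explicitly covered.

By Theorem 2 and (H2), the laws of $Q^n(0)/\sqrt n$ are tight. It therefore suffices to show that every limit point is stationary for the RBM, and that the RBM has at most one stationary law.

**Every limit point is stationary.** Pass to a subsequence along which $Q^n(0)/\sqrt n\Rightarrow\pi$. The undelayed processes $\eta^n$ of the different clocks are independent of each other and of $Q^n(0)$. By (C), after scaling they converge jointly with $Q^n(0)/\sqrt n$, and all the limits are independent.

For each clock, suppressing $n$,
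$$\xi^c(s)=\begin{cases}-vs,&s<\tau_0,\\ \zeta_0-v\tau_0+\eta(s-\tau_0),&s\ge\tau_0.\end{cases}$$
By (6), $\tau_0/\sqrt n\to0$ in probability. So the joint convergence still holds with $\xi^c$ in place of $\eta$.

For the service clock of station $j$, the process $t-B^c(nt)/n$ is nonnegative and nondecreasing. By (7), its mean is $(1-\rho_j^n)t\to0$. Thus every $B^c(n\,\cdot)/n$ tends to the identity in probability, uniformly on bounded intervals. The random time change theorem gives
$$\bigl(Q^n(0),\ \xi^n(n\,\cdot)\bigr)/\sqrt n\ \Rightarrow\ (Z(0),W),$$
where $Z(0)\sim\pi$ is independent of $W$.

By (2), $Q^n(n\,\cdot)/\sqrt n$ is the image under the reflection map of
$$t\mapsto\frac{Q^n(0)+\xi^n(nt)}{\sqrt n}-R\sqrt n\,b^n\,t .$$
By (B) and (H2), it converges to the RBM $Z$ with initial law $\pi$. Since $Q^n(nt)$ has the law of $Q^n(0)$, we get $Z(t)\sim\pi$ for every $t$.

**There is at most one stationary law.** We show that the RBM forgets its initial state, a property proved in greater generality by Kella and Ramasubramanian [9]. Let $Z$ and $\tilde Z$ solve (3) with the same $W$, and put
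$$D=R^{-1}(Z-\tilde Z)=D(0)+L-\tilde L .$$
The continuous function $D_j$ is nonincreasing while $Z_j>0$. When $Z_j=0$ we have $(RD)_j\le0$, that is, $D_j\le(P'D)_j$. Let $\sigma_j(t)$ be the last zero of $Z_j$ in $[0,t]$. Then
$$D_j(t)\le\bigl[P'D(\sigma_j(t))\bigr]_j,\tag{8}$$
and $D_j(t)\le D_j(0)$ if there is no such zero.

It follows that $u=\sup_{s\le t}D(s)^+$ satisfies $u\le D(0)^++P'u$. Hence $D(t)^+\le R^{-1}D(0)^+$ for all $t$, and $d=\limsup_{t\to\infty}D(t)^+$ is finite.

Since $R^{-1}Z\ge0$, we have $L(t)\ge\gamma t-R^{-1}(Z(0)+W(t))$. So almost surely every $L_j(t)$ tends to infinity, and therefore every $\sigma_j(t)$ does too. Now (8) gives $d\le P'd$, which forces $d=0$.

By symmetry, $Z(t)-\tilde Z(t)\to0$ almost surely. Starting $Z$ and $\tilde Z$ in two stationary laws shows that these laws are equal. ∎

## 5. Supplement: exponential tails and moments

This section is not needed for Theorem 1. It shows that Lemma 3 also gives the quantitative results of [5], by the usual geometric drift argument and without strong approximations.

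**Proposition 5.** *Assume (H1) and (H2). Suppose that for some $\theta_0>0$, the quantities $\mathbb E[e^{\theta_0(\tau^n-z)}\mid\tau^n>z]$ are bounded over all clocks, all $n$, and all $z\ge0$ with $\mathbb P(\tau^n>z)>0$. Then, for some $\varepsilon>0$, the stationary networks satisfy*
$$\sup_n\mathbb E\exp\Bigl(\varepsilon\sum_jQ_j^n(0)/\sqrt n\Bigr)<\infty .$$

The hypothesis holds under conditions (1) and (2) of [5]. The conclusion implies their exponential tail bound (Theorem 7). Together with Theorem 1, it also gives convergence of all moments (their Corollary 2).

*Proof.* We suppress $n$. All constants below are independent of $n$. Let $V(t)=\sum_j(R^{-1}Q(t))_j$ and $H(t)=\sum_jh_j(t)$. By (2) and Lemma 3,
$$V(t)\le V(0)+2H(t)-\sum_j\min\{Q_j(0),b_jt\}.\tag{9}$$

We use Bernstein's maximal inequality. If the i.i.d. centered steps of a walk $S$ have a bounded exponential moment in absolute value, then for some $\delta>0$,
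$$\mathbb P\Bigl(\max_{i\le N}|S_i|\ge y\Bigr)\le2e^{-\delta\min(y^2/N,\;y)} .$$
For $x,t\ge1$, take $N=\lceil2axt\rceil$ in the notation of Lemma 4. If $\nu>N$, then $\sum_{i=1}^N(\tau_i-1/a)\le-N/(2a)$. Applying the inequality to this sum and to the walk in (5) gives, for some $\delta'>0$,
$$\mathbb P\Bigl(\max_{i\le\nu}|S_i|\ge x\sqrt t\Bigr)\le4e^{-\delta'x}.$$
This maximum is independent of $X(0)$. By hypothesis, $\tau_0$ has a bounded exponential moment given $X(0)$. So (5) and Hölder's inequality give constants $\theta,K_1>0$ such that
$$\mathbb E\bigl[e^{2\theta H(t)/\sqrt t}\mid X(0)\bigr]\le K_1\qquad(t\ge1).\tag{10}$$

Let $\gamma_0=\inf_{n,j}\sqrt n\,b_j^n>0$. Choose $T\ge1$ with $K_1e^{-\theta\gamma_0\sqrt T}\le\frac12$. Put
$$t=nT,\qquad \ell=\gamma_0T\sqrt n\le\min_jb_jt,\qquad F(s)=e^{\theta V(s)/\sqrt t}.$$
If some $Q_j(0)\ge\ell$, the sum in (9) is at least $\ell=\gamma_0\sqrt T\sqrt t$. Otherwise $F(0)$ is bounded by a constant. In both cases, (9) and (10) give
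$$\mathbb E[F(t)\mid X(0)]\le\tfrac12F(0)+K_2$$
for a constant $K_2$.

By the Markov property, $\mathbb E[F(kt)\mid X(0)]\le2^{-k}F(0)+2K_2$. By stationarity, for every $M>0$,
$$\mathbb E[F(0)\wedge M]=\mathbb E[F(kt)\wedge M]\le\mathbb E\bigl[(2^{-k}F(0)+2K_2)\wedge M\bigr].$$
Letting $k\to\infty$ and then $M\to\infty$ gives $\mathbb EF(0)\le2K_2$. Since $V\ge\sum_jQ_j$, the result follows with $\varepsilon=\theta/\sqrt T$. ∎
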